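\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\DeclareMathOperator{\divv}{div}

\title{A short proof of the probabilistic representation
for the parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note deals with the equation
$\frac{\partial u}{\partial t}=\divv(|\nabla u|^{p-2}\nabla u)$ in
$(0,\infty)\times\Rd$, $u(0)=u_0$. Barbu and R\"ockner proved that, if
$p\ge4$ and $u_0$ is a compactly supported Lipschitz probability density,
then the measures $u(t,x)dx$ are the time marginals of a weak solution to a
McKean--Vlasov equation. We give a short proof of this theorem and of the
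second order estimates behind it. The proof compares $u$ with its translates
and does not approximate the equation. It applies to every probability
density $u_0\in H^1$. For the initial data of Barbu and R\"ockner, a variant
covers all $p>3$.\\
{\bf MSC Codes:} 35K92, 35B65, 35Q84, 60H10.\\
{\bf Keywords:} $p$-Laplacian, Fokker--Planck equation, McKean--Vlasov
equation, difference quotients, superposition principle.
\end{abstract}

\section{Introduction}\label{s1}

Let $d\ge1$ and $p>2$. We study the Cauchy problem
\begin{equation}\label{PDE}
\frac{\partial u}{\partial t}=\divv(|\nabla u|^{p-2}\nabla u)
\ \text{ in }(0,\infty)\times\Rd,\qquad u(0)=u_0.
\end{equation}
As observed in \cite{BRR}, it has the Fokker--Planck form
\begin{equation}\label{FPE}
\frac{\partial u}{\partial t}=\Delta(au)-\divv(u\nabla a),
\qquad a=|\nabla u|^{p-2}.
\end{equation}
When $u_0$ is a probability density, this leads to the McKean--Vlasov SDE
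\begin{equation}\label{SDE}
\begin{aligned}
dX(t)&=\nabla(|\nabla u|^{p-2})(t,X(t))\,dt
+\sqrt2\,|\nabla u(t,X(t))|^{\frac{p-2}2}dW(t),\\
\mathcal L_{X(t)}&=u(t,x)dx,\qquad t\ge0,
\end{aligned}
\end{equation}
where $\mathcal L_{X(t)}$ is the law of $X(t)$.

By a {\it probabilistically weak solution} to an equation
$dX=b(t,X)dt+\sqrt{2a(t,X)}\,dW$ we mean a continuous adapted (hence
progressively measurable) process $X$ and a $d$-dimensional
$(\mathcal F_t)$-Brownian motion $W$ on a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$, such that
$\mathbb E\int_0^T(a+|b|)(t,X(t))dt<\infty$ for all $T>0$ and the integrated
equation holds almost surely for all $t\ge0$.

Such solutions are supplied by the linear {\it superposition principle}.
{\it Let $a\ge0$ be a Borel function and $b$ a Borel vector field on
$[0,\infty)\times\Rd$. Let $(\mu_t)_{t\ge0}$ be a weakly continuous curve of
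probability measures such that, for all $t>0$ and
$\varphi\in C_0^\infty(\Rd)$,
\begin{gather}
\int_0^t\!\!\int_\Rd(a+|b|)\,d\mu_s\,ds<\infty,\label{SP1}\\
\int_\Rd\varphi\,d\mu_t-\int_\Rd\varphi\,d\mu_0
=\int_0^t\!\!\int_\Rd(a\Delta\varphi+b\cdot\nabla\varphi)\,d\mu_s\,ds.
\label{SP2}
\end{gather}
Then $dX=b(t,X)dt+\sqrt{2a(t,X)}\,dW$ has a probabilistically weak solution
with $\mathcal L_{X(t)}=\mu_t$ for all $t\ge0$.} This is Trevisan's theorem
\cite[Theorem 2.5]{T}, in the SDE form used in \cite[Section 2]{BR20} and
\cite[Section 3]{BRR}. The difficulty in applying it to \eqref{FPE} is to
show that $b=\nabla a$ is a function and that \eqref{SP1} holds.

The idea of representing nonlinear parabolic equations in this way is due to
McKean \cite{McK}. For Barenblatt solutions it was carried out in \cite{BRR}
for \eqref{PDE} and in \cite{BGRR} for the Leibenson equation. Barbu and
R\"ockner \cite[Theorem 4.1]{BR} then solved \eqref{SDE} for $p\ge4$ and all
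compactly supported probability densities $u_0\in W^{1,\infty}$, by combining
the superposition principle with a global second order estimate
\cite[Theorem 3.1]{BR}. To obtain the estimate, they add a viscosity term,
prove $H^2$ regularity of the approximate solutions, and differentiate the
approximate equation. They remove the viscosity by means of the Trotter--Kato
theorem, a bound for a time derivative in a negative Sobolev space, and the
Aubin--Lions--Simon theorem. We are not aware of another proof.

Here both theorems are proved without these steps, for all $u_0\in H^1$
(Theorems \ref{t31} and \ref{t41}). A translate of $u$ is again a solution,
and the rate at which its squared $L^2$ distance from $u$ decreases controls
the increment of $|\nabla u|^{p/2}$. Hence
$|\nabla u|^{p/2}\in L^2(0,\infty;H^1)$, and \eqref{SP1} follows from the
chain rule and H\"older's inequality. Conservation of mass is then read off
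from \eqref{SP2}, so the representation requires neither a pointwise gradient
bound nor finite speed of propagation. Besides textbook facts on Sobolev
spaces, it rests on two general results, both of which are also used in
\cite{BR}: the existence theorem for gradient flows and the superposition
principle. A supplement, Theorem \ref{t42}, treats $3<p<4$.

Estimating difference quotients of $|\nabla u|^{(p-2)/2}\nabla u$ by
monotonicity is a classical device. It was used by Bojarski and Iwaniec
\cite{BI} for $p$-harmonic functions and by Lindqvist \cite{L} for interior
estimates for \eqref{PDE}. Our point is that on $\Rd$ it works without
cut-off functions and up to $t=0$, and that this suffices for \eqref{SDE}
(see Remark \ref{r33}).

\medskip\noindent{\bf Notations.}
We write $L^m$, $W^{1,m}$ and $H^1=W^{1,2}$ for the Lebesgue and Sobolev
spaces on $\Rd$, $|\cdot|_m$ for the norm of $L^m$, and $(\cdot,\cdot)_2$ for
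the scalar product of $L^2$. We set $Q_T=(0,T)\times\Rd$ and $Q=Q_\infty$,
and $\|\cdot\|_m$ is the norm of $L^m(Q)$. Gradients are taken in $x$,
$D_i=\partial/\partial x_i$, and $D_i^hf(x)=(f(x+he_i)-f(x))/h$ for $h>0$.
The closed ball of radius $R$ about the origin is $B_R$. For
$\xi,\eta\in\Rd$,
\[
F(\xi)=|\xi|^{p-2}\xi,\qquad E(\xi,\eta)=(F(\xi)-F(\eta))\cdot(\xi-\eta).
\]

\section{Weak solutions to the Cauchy problem \eqref{PDE}}\label{s2}

Let $V=\{v\in L^2;\ \nabla v\in L^p\}$, with norm $|v|_2+|\nabla v|_p$. The
space $C_0^\infty(\Rd)$ is dense in $V$: truncate the values of $v$, which
puts it in $L^2\cap W^{1,p}$, then cut off and mollify. Set
$\Phi(v)=\frac1p|\nabla v|_p^p$ on $V$ and $\Phi=+\infty$ on
$L^2\setminus V$. This function is convex, lower semicontinuous and densely
defined on $L^2$. Differentiating it along lines in $V$, we see that
$f\in\partial\Phi(v)$ if and only if $v\in V$ and
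$(f,\psi)_2=\int F(\nabla v)\cdot\nabla\psi\,dx$ for all $\psi\in V$. By
density, the last condition means that $f=-\divv F(\nabla v)$ in
distributions.

For a convex, lower semicontinuous, densely defined function $\Phi$ on a
Hilbert space and any initial value, the equation $-u'\in\partial\Phi(u)$
a.e.\ has a unique solution which is continuous on $[0,\infty)$ and locally
absolutely continuous on $(0,\infty)$
\cite[Th\'eor\`emes 3.1 and 3.2]{B}. Thus each $u_0\in L^2$ determines a
unique such function $u:[0,\infty)\to L^2$ with $u(0)=u_0$ and, for a.e.\
$t>0$,
\begin{equation}\label{weak}
u(t)\in V,\qquad
(u'(t),\psi)_2=-\int_\Rd F(\nabla u(t))\cdot\nabla\psi\,dx,
\quad\forall\psi\in V.
\end{equation}
This is the {\it weak solution} to \eqref{PDE} considered in \cite{BR}. Note
that $0$ and the translates $u(t,x+y)$, $y\in\Rd$, are also weak solutions.

We need one elementary inequality. By the Cauchy--Schwarz inequality, applied
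first to $\xi\cdot\eta$ and then to $\int_{|\eta|}^{|\xi|}r^{p/2-1}dr$,
\begin{equation}\label{elem}
E(\xi,\eta)\ge(|\xi|^{p-1}-|\eta|^{p-1})(|\xi|-|\eta|)
\ge\frac{4(p-1)}{p^2}\big(|\xi|^{\frac p2}-|\eta|^{\frac p2}\big)^2.
\end{equation}
In particular, $E\ge0$. All our estimates come from the following standard
identity.

\begin{lemma}\label{l21}
Let $u,v$ be weak solutions and $w=u-v$. Let $\beta:\R\to\R$ be
nondecreasing, Lipschitz and piecewise $C^1$, with $\beta(0)=0$, and let
$j(r)=\int_0^r\beta(s)ds$. Then, for all $t\ge0$,
\begin{equation}\label{id}
\int_\Rd j(w(t))\,dx+\int_{Q_t}\beta'(w)E(\nabla u,\nabla v)\,dx\,ds
=\int_\Rd j(w(0))\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The functional $J(f)=\int j(f)dx$ on $L^2$ has the Lipschitz gradient
$f\mapsto\beta(f)$. So $J(w(t))$ is continuous on $[0,\infty)$ and locally
absolutely continuous on $(0,\infty)$. For a.e.\ $t$ we have
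$\beta(w(t))\in V$ and $\nabla\beta(w)=\beta'(w)\nabla w$. Taking
$\psi=\beta(w(t))$ in \eqref{weak} for $u$ and for $v$ gives
\[
\frac d{dt}J(w)=(w',\beta(w))_2=-\int_\Rd\beta'(w)E(\nabla u,\nabla v)\,dx.
\]
Integrate over $(\delta,t)$ and let $\delta\to0$, using monotone convergence.
\end{proof}

The choice $\beta(r)=r$, $v=0$ yields
\begin{equation}\label{energy}
|u(t)|_2\le|u_0|_2,\qquad \int_Q|\nabla u|^p\,dx\,dt\le\frac12|u_0|_2^2.
\end{equation}
The choice $\beta(r)=(r-k)^+$, with a constant $k\ge0$, yields
\begin{equation}\label{comp}
u(0)\le v(0)+k\quad\Longrightarrow\quad u(t)\le v(t)+k,\ \ \forall t\ge0.
\end{equation}
Comparing with the zero solution, we get $|u(t)|_\infty\le|u_0|_\infty$, and
$u(t)\ge0$ if $u_0\ge0$.

\section{Second order estimates for weak solutions}\label{s3}

From now on, $u$ is the weak solution with initial value $u_0$, and
\[
g=|\nabla u|^{\frac p2},\qquad a=|\nabla u|^{p-2}=g^\theta,\qquad
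\theta=\frac{2(p-2)}p,\qquad q=\frac2\theta=\frac p{p-2}.
\]
The exponent conjugate to $q$ is $p/2$.

\begin{theorem}\label{t31}
Let $p\ge4$ and $u_0\in H^1$. Then $a\in L^q(0,\infty;W^{1,q})$ and
\begin{equation}\label{main}
\|a\|_q\le|u_0|_2^{\frac{2(p-2)}p},\qquad
\|\nabla a\|_q\le2^{\frac2p}\,\frac{p-2}{2\sqrt{p-1}}\,
|u_0|_2^{\frac{p-4}p}|\nabla u_0|_2.
\end{equation}
If $\nabla u_0\in L^\infty$, then also
$|\nabla u(t)|_\infty\le|\nabla u_0|_\infty$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Apply \eqref{id} with $\beta(r)=r$ to the solutions $u(t,x+he_i)$ and
$u(t,x)$. After division by $h^2$, \eqref{elem} gives
\begin{equation}\label{dq}
\frac12|D_i^hu(t)|_2^2+\frac{4(p-1)}{p^2}\int_{Q_t}|D_i^hg|^2dx\,ds
\le\frac12|D_i^hu_0|_2^2\le\frac12|D_iu_0|_2^2.
\end{equation}
Thus $g$, which lies in $L^2(Q)$ by \eqref{energy}, has difference quotients
bounded in $L^2(Q)$. Therefore $g\in L^2(0,\infty;H^1)$, and
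\begin{equation}\label{g}
\|g\|_2^2\le\frac12|u_0|_2^2,\qquad
\|\nabla g\|_2^2\le\frac{p^2}{8(p-1)}|\nabla u_0|_2^2.
\end{equation}
Since $p\ge4$, we have $1\le\theta<2$, and the chain rule gives
$\nabla a=\theta g^{\theta-1}\nabla g$. By H\"older's inequality with
$\frac1q=\frac{\theta-1}2+\frac12$,
\[
\|a\|_q=\|g\|_2^\theta,\qquad
\|\nabla a\|_q\le\theta\,\|g\|_2^{\theta-1}\|\nabla g\|_2.
\]
Inserting \eqref{g}, we obtain \eqref{main}. For the last assertion, apply
\eqref{comp} to $u(t,x+y)$ and $u(t,x)$ with $k=|y|\,|\nabla u_0|_\infty$,
for each $y\in\Rd$.
\end{proof}

\begin{remark}\label{r32}
Theorem \ref{t31} implies \cite[Theorem 3.1]{BR}, including its constants.
There $u_0$ is Lipschitz and supported in $B_R$, and the estimates are
expressed through the known propagation bound
\[
\operatorname{supp}u(t)\subset B_{2R+R(t)},\qquad
R(t)=C\big(t\,|u_0|_1^{p-2}\big)^{\frac1{d(p-2)+p}},
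\]
which \cite{BR} takes from \cite[Theorem 3.4]{BRVV}. If $\mu$ is the volume
of $B_{2R+R(T)}$, or of any ball that contains the supports of $u(t)$ for
$t\le T$, then \eqref{main} and H\"older's inequality give
\begin{align*}
\int_{Q_T}|\nabla u|^{p-2}dx\,dt
&\le(T\mu)^{\frac2p}|u_0|_2^{\frac{2(p-2)}p},\\
\int_{Q_T}|\nabla(|\nabla u|^{p-2})|\,dx\,dt
&\le\frac{p-2}{2\sqrt{p-1}}\,(2T\mu)^{\frac2p}
|u_0|_2^{\frac{p-4}p}|\nabla u_0|_2.
\end{align*}
These are the two estimates of \cite{BR}, with the factor $\sqrt d$ in the
second one improved to $1/\sqrt{p-1}$. The propagation bound is not used
elsewhere in this note.
\end{remark}

\begin{remark}\label{r33}
The closest earlier argument is Lindqvist's \cite[Sections 2--4]{L}. He
compares $u$ with its translates, using cut-off functions in space and time,
to show that $|\nabla u|^{(p-2)/2}\nabla u$ has spatial derivatives in
$L^2_{\rm loc}$. He then passes to $F(\nabla u)$ by the chain rule and
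H\"older's inequality. The proof of \eqref{main} is a global version of this
argument. Difference quotients and truncations also occur in \cite{BR}, where
they are applied to the viscous equation. Sharp interior second order
estimates are proved in \cite{FPS}, and global ones for $F(\nabla u)$ on
bounded domains in \cite{CM}.
\end{remark}

\section{The probabilistic representation}\label{s4}

Compactly supported Lipschitz functions belong to $H^1$, so the next theorem
contains \cite[Theorem 4.1]{BR}.

\begin{theorem}\label{t41}
Let $p\ge4$ and let $u_0\in H^1$ be a probability density. Then $u(t)$ is a
probability density for each $t\ge0$, and \eqref{SDE} has a probabilistically
weak solution $X$. In particular,
\[
\mathbb P\circ X(t)^{-1}(dx)=u(t,x)dx,\qquad\forall t\ge0.
\]
\end{theorem}

\begin{proof}
We check the hypotheses of the superposition principle for $\mu_t=u(t,x)dx$
and Borel versions of $a$ and $b=\nabla a$. By \eqref{comp}, $u\ge0$.

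We have $u\in L^{p/2}(Q_T)$ for all $T>0$. For bounded $u_0$, as in
\cite{BR}, this holds because $u\in L^2(Q_T)\cap L^\infty(Q_T)$ and
$p/2\ge2$. In general, it follows from \eqref{energy} and the
Gagliardo--Nirenberg inequality $|v|_{p/2}\le C(|v|_2+|\nabla v|_p)$,
$v\in V$. Hence, by Theorem \ref{t31},
\begin{equation}\label{int}
\int_{Q_T}(a+|\nabla a|)\,u\,dx\,dt
\le(\|a\|_q+\|\nabla a\|_q)\,\|u\|_{L^{p/2}(Q_T)}<\infty,
\end{equation}
which is \eqref{SP1}.

Let $\varphi\in C_0^\infty(\Rd)$. For a.e.\ $s$, the field
$a(s)\nabla\varphi\in W^{1,q}$ has compact support and
$u(s)\in W^{1,p/2}_{\rm loc}$. So \eqref{weak} and an integration by parts
give, for all $t\ge0$,
\begin{equation}\label{fp}
\int_\Rd(u(t)-u_0)\varphi\,dx
=-\int_{Q_t}a\nabla u\cdot\nabla\varphi\,dx\,ds
=\int_{Q_t}(a\Delta\varphi+\nabla a\cdot\nabla\varphi)\,u\,dx\,ds,
\end{equation}
which is \eqref{SP2}.

Now take $\varphi(x)=\chi(x/n)$, where $\chi\in C_0^\infty(\Rd)$ is radially
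nonincreasing and $\chi(0)=1$. By \eqref{int}, the right-hand side of
\eqref{fp} is $O(1/n)$. Monotone convergence gives
$\int u(t)dx=\int u_0\,dx=1$. Finally, since $u\in C([0,\infty);L^2)$, the
curve $(\mu_t)$ is vaguely continuous. As it consists of probability
measures, it is weakly continuous.

The superposition principle now provides a probabilistically weak solution to
$dX=\nabla a(t,X)dt+\sqrt{2a(t,X)}\,dW$ with $\mathcal L_{X(t)}=u(t,x)dx$,
that is, to \eqref{SDE}.
\end{proof}

This completes the proof of the results of \cite{BR}. One more choice of
$\beta$ in Lemma \ref{l21} lowers the exponent. The initial data of \cite{BR}
satisfy the hypotheses below, so for them the representation holds whenever
$p>3$.

\begin{theorem}\label{t42}
Let $3<p<4$ and let $u_0\in H^1$ be a probability density with
$\nabla u_0\in L^{p-2}$. Then the conclusions of Theorem {\rm\ref{t41}} hold.
\end{theorem}

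\begin{proof}
It suffices to show that $a\in L^2(0,T;H^1)$ for all $T>0$. Indeed, since
$u\in L^2(Q_T)$, the preceding proof then applies with the exponents
$(q,p/2)$ replaced by $(2,2)$.

The proofs of \eqref{dq} and \eqref{g} did not use $p\ge4$. By \eqref{dq},
$\nabla u\in L^2(Q_T)$. Since $2<2(p-2)<p$, we have
$a^2\le|\nabla u|^2+|\nabla u|^p$, and so $a\in L^2(Q_T)$.

For $\varepsilon,h>0$, define $\beta$ by $\beta(0)=0$ and
$\beta'(r)=(\varepsilon+|r|/h)^{p-4}$. As $3<p<4$, this function is Lipschitz
and
\[
0\le j(r)\le\frac{h^2\,|r/h|^{p-2}}{(p-2)(p-3)}.
\]
Applying \eqref{id} and \eqref{elem} to $u(t,x+he_i)$ and $u(t,x)$, we get
\[
\int_Q(\varepsilon+|D_i^hu|)^{p-4}|D_i^hg|^2dx\,dt
\le C_p|D_i^hu_0|_{p-2}^{p-2}\le C_p|\nabla u_0|_{p-2}^{p-2}.
\]
As $h\to0$, we have $D_i^hu\to D_iu$ in $L^p(Q)$ and $D_i^hg\to D_ig$ in
$L^2(Q)$, hence a.e.\ along a sequence. We apply Fatou's lemma, use
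$|D_iu|\le|\nabla u|$, let $\varepsilon\to0$ and sum over $i$. Since
$|\nabla u|^{p-4}=g^{2(\theta-1)}$ on $\{g>0\}$, this yields
\[
\int_{\{g>0\}}g^{2(\theta-1)}|\nabla g|^2dx\,dt
\le d\,C_p|\nabla u_0|_{p-2}^{p-2}.
\]
Here $0<\theta<1$, and $\nabla g=0$ a.e.\ on $\{g=0\}$. Thus the gradients
$\nabla(g+\delta)^\theta=\theta(g+\delta)^{\theta-1}\nabla g$, $\delta>0$,
are bounded in $L^2(Q)$. Since $(g+\delta)^\theta\to a$ uniformly as
$\delta\to0$, we conclude that $\nabla a\in L^2(Q)$.
\end{proof}

\begin{remark}
The threshold $p>3$ agrees with the interior theory of Feng, Parviainen and
Sarsa \cite{FPS}. They show that $|\nabla u|^{(p-2+s)/2}\nabla u$ has spatial
derivatives in $L^2_{\rm loc}$ in the sharp range $s>-1$, and the length of
this field is $a$ when $s=p-4$. We make no claim for $2<p\le3$.
\end{remark}

\end{document}
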